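# Local well-posedness for non-resistive MHD without regularity across the magnetic field lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chemin, McCormick, Robinson and Rodrigo proved local existence for the viscous, non-resistive MHD equations with $u_0\in B^{d/2-1}_{2,1}$ and $b_0\in B^{d/2}_{2,1}$. Later work reached $b_0\in\dot B^{d/p}_{p,1}$ for $p<\infty$ and showed that this scale cannot be enlarged. We remove the Besov regularity of $b_0$. Existence, uniqueness and continuous dependence hold as soon as $b_0$ is bounded and the tension $\operatorname{div}(b_0\otimes b_0)$ has the same critical regularity as the velocity. Among bounded fields, this condition is also necessary for a solution whose velocity and pressure have critical regularity. The admissible data include current sheets and fields that lie in no Sobolev space of positive order.

## 1. Introduction

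On $\mathbb R^d$, $d\ge2$, consider

$$
\begin{aligned}
&\partial_tu+\operatorname{div}(u\otimes u)-\Delta u+\nabla\pi=\operatorname{div}(b\otimes b),\\
&\partial_tb+\operatorname{div}(b\otimes u)=\operatorname{div}(u\otimes b),\\
&\operatorname{div}u=\operatorname{div}b=0,\qquad (u,b)|_{t=0}=(u_0,b_0).
\end{aligned}\tag{1}
$$

Here $(u\otimes b)_{ij}=u_ib_j$, $(\nabla u)_{ij}=\partial_ju_i$, and the divergence of a matrix is taken row by row. Any viscosity $\nu>0$ is recovered by the scaling $(u,b)\mapsto\nu\,(u,b)(\nu t,x)$.

### 1.1. Known results

- Chemin, McCormick, Robinson and Rodrigo [4] proved local existence in $B^{d/2-1}_{2,1}\times B^{d/2}_{2,1}$ for $d=2,3$, and uniqueness for $d=3$. Wan [16] proved uniqueness for $d=2$.
- The Sobolev theory of Fefferman, McCormick, Robinson and Rodrigo [9, 10] was extended by Y. Li [14] to $H^{\sigma-1}\times H^\sigma$, $\sigma>d/2$. Hölder data are treated by Constantin [6] and Constantin and La [7].
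- Li, Tan and Yin [13] proved existence and uniqueness in $\dot B^{d/p-1}_{p,1}\times\dot B^{d/p}_{p,1}$ for $p\le2d$. Ye, Luo and Yin [18] proved existence for all $p<\infty$ and continuous dependence for $p\le2d$. Further results on continuous dependence for finite $p$ are attributed in [2] to a 2026 companion preprint of Guo.
- This scale cannot be enlarged. Chen, Nie and Ye [5] proved norm inflation when the third Besov index exceeds $1$, in particular in $H^{d/2-1}\times H^{d/2}$. Ban, Guo and Guo [2] proved it in $\dot B^{-1}_{\infty,1}\times\dot B^0_{\infty,1}$. Wang [17] proved it in $H^q\times H^\sigma$ for $\sigma>d/2$, $q<\sigma-1$.

In all these positive results, $b_0$ is continuous and has a positive fractional derivative in every direction. We show that neither property is needed.

### 1.2. New results

Fix $d<p<\infty$ and put $s=d/p\in(0,1)$. Let $\Delta_j$, $j\in\mathbb Z$, be the homogeneous Littlewood–Paley blocks. Homogeneous Besov spaces are realised as in [1, 4]. Set

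$$
\mathcal A=\dot B^{s}_{p,1},\qquad \mathcal V=\dot B^{s-1}_{p,1}+\dot B^{s}_{p,1},\qquad \|f\|_{\mathcal V}=\sum_{j}2^{js}\min(1,2^{-j})\|\Delta_jf\|_p .
$$

Thus $\mathcal V$ is the critical space $\dot B^{d/p-1}_{p,1}$ with a weaker condition at low frequencies. It contains $L^p$, and it contains both $\dot B^{d/q-1}_{q,1}$ and $B^{d/q-1}_{q,1}$ for all $q\le p$.

We write $L^r_T$ and $C_T$ for spaces over the time interval $[0,T]$. Define $Y_T$, and a space $\mathcal D$ of vector or matrix fields, by the norms

$$
\|u\|_{Y_T}=\|u\|_{L^2_T\mathcal A}+\|\nabla u\|_{L^1_T\mathcal A},\qquad \|m\|_{\mathcal D}=\|m\|_\infty+\|\operatorname{div}m\|_{\mathcal V}.
$$

Put $E_T=Y_T\cap C_T\mathcal V$.

A **solution** on $[0,T]$ is a pair of divergence-free fields $u\in Y_T$, $b\in L^\infty((0,T)\times\mathbb R^d)$ that satisfies (1), including the initial condition, against test fields in $C_c^\infty([0,T)\times\mathbb R^d)$. For the first equation the test fields are divergence free, so nothing is assumed about the pressure.

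**Theorem 1.** *Let $u_0\in\mathcal V$ and $b_0\in L^\infty$ be divergence free. Then (1) has, for some $T>0$, a solution with $\nabla\pi\in L^1_T\mathcal V$ if and only if*

$$
\operatorname{div}(b_0\otimes b_0)\in\mathcal V.\tag{2}
$$

*Call the data admissible if (2) holds. For admissible data the following statements hold.*

**(a)** *There is $c=c(d,p)>0$ such that a solution exists on $[0,T]$ whenever*

$$
T\le1,\qquad \|e^{t\Delta}u_0\|_{Y_T}+T\,\|b_0\otimes b_0\|_{\mathcal D}\le c.\tag{3}
$$

**(b)** *On any interval $[0,T]$ there is at most one solution. It satisfies $u\in E_T$, $\nabla\pi\in L^1_T\mathcal V$, $b\in C_TL^1_{\rm loc}$ and $\operatorname{div}(b\otimes b)\in C_T\mathcal V$. If $X$ is the flow of $u$, then $b\circ X=(\nabla X)b_0$.*

**(c)** *If the maximal existence time $T^*$ is finite, then $\int_0^{T^*}(\|u\|_\infty^2+\|\nabla u\|_\infty)\,dt=\infty$.*

**(d)** *If also $u_0,b_0\in L^2$, then $u\in C_TL^2\cap L^2_TH^1$ and $b\in C_TL^2$ for $T<T^*$, and*

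$$
\|u(t)\|_2^2+\|b(t)\|_2^2+2\int_0^t\|\nabla u\|_2^2\,d\tau=\|u_0\|_2^2+\|b_0\|_2^2 .
$$

**Theorem 2.** *Let $(u_0^n,b_0^n)$ and $(u_0,b_0)$ be admissible. Suppose that $\sup_n\|b_0^n\|_\infty<\infty$ and*

$$
u_0^n\to u_0\ \text{in }\mathcal V,\qquad b_0^n\to b_0\ \text{in }L^1_{\rm loc},\qquad \operatorname{div}(b_0^n\otimes b_0^n)\to\operatorname{div}(b_0\otimes b_0)\ \text{in }\mathcal V .
$$

*Let $T<T^*(u_0,b_0)$. For large $n$ the solutions $(u^n,b^n)$ exist on $[0,T]$, the $b^n$ are uniformly bounded, and*

$$
u^n\to u\ \text{in }E_T,\qquad b^n\to b\ \text{in }C_TL^1_{\rm loc},\qquad \operatorname{div}(b^n\otimes b^n)\to\operatorname{div}(b\otimes b)\ \text{in }C_T\mathcal V .
$$

*If moreover $b_0^n,b_0\in\mathcal A$ and $b^n_0\to b_0$ in $\mathcal A$, then $b^n\to b$ in $C_T\mathcal A$.*

**Corollary 3.** *For every $d<p<\infty$, system (1) is locally well posed in the sense of Hadamard in $\dot B^{d/p-1}_{p,1}\times\dot B^{d/p}_{p,1}$, with $u\in C_T\dot B^{d/p-1}_{p,1}\cap L^1_T\dot B^{d/p+1}_{p,1}$ and $b\in C_T\dot B^{d/p}_{p,1}$.*

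Theorems 1 and 2 are the new results. Corollary 3 covers the range $2d<p<\infty$ left open in [18]. It may overlap with Guo's preprint, which I have not seen, so I claim no priority for it.

### 1.3. Examples

**The earlier data.** Since $\mathcal A$ is an algebra, every $b_0\in\mathcal A$ satisfies (2). Hence the data of [4, 9, 10, 13, 14, 16, 18] are admissible for large $p$. The solutions of [4, 13, 18] lie in $Y_T\times L^\infty$, so they coincide with ours.

**A simple sufficient condition.** It is enough that $u_0\in L^p$, $b_0\in L^\infty$ and $\operatorname{div}(b_0\otimes b_0)\in L^p$. The last quantity is $b_0\cdot\nabla b_0$, a derivative along the field lines only.

**Arbitrary roughness across the field lines.** Take $\psi\in C_c^\infty(\mathbb R^d)$, $e=(\partial_2\psi,-\partial_1\psi,0,\dots,0)$, and any bounded Borel function $h$. Then $\operatorname{div}(h(\psi)e)=0$: this is clear for smooth $h$, and it is preserved under bounded pointwise limits. The same holds for $h^2$. Hence

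$$
b_0=h(\psi)\,e\qquad\text{satisfies}\qquad \operatorname{div}(b_0\otimes b_0)=h(\psi)^2\,e\cdot\nabla e\in L^p .
$$

These fields are admissible and compactly supported. The lifespan given by (3) is bounded below in terms of $u_0$, $\psi$ and $\sup|h|$ alone.

If $\psi=x_2$ on a cube, then $b_0=(h(x_2),0,\dots,0)$ there. For $h(r)=\sum_{k\ge1} k^{-2}\cos(2^kr)$, the field lies in no Sobolev space of positive order. For a step function $h$ it has current sheets. Theorem 2 applies whenever $h_n\to h$ boundedly and pointwise, so solutions with thin current layers converge to the solution with sheets.

**General tangential discontinuities.** Let $\Omega$ be a Lipschitz domain, and let $e^\pm\in\mathcal A$ be divergence free and tangent to $\partial\Omega$. Put $b_0=1_\Omega e^++1_{\Omega^c}e^-$. Both summands are divergence free, and

$$
b_0\otimes b_0=e^+\otimes 1_\Omega e^++e^-\otimes 1_{\Omega^c}e^- .
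$$

So (2) holds by Lemma 4 below.

**The pressure in the necessity statement.** The assumption on $\nabla\pi$ cannot be dropped there. For $d=2$, take $u=0$ and $b=\rho(|x|)x^\perp/|x|$, where $\rho$ is a cut-off equal to $1$ near $0$. This is a stationary solution whose tension equals $-\nabla\log|x|$ near the origin. It violates (2), because a gradient in $\mathcal V$ has a continuous potential (see Section 2).

### 1.4. Method and credit

In Lagrangian coordinates the tension is $(b_0\cdot\nabla)^2X$, which is linear in the flow $X$. This is classical; see for example [15]. Regularity along a transported vector field goes back to Chemin's work on vortex patches [3], and was used for ideal MHD by Hmidi [11]. For the related viscoelastic system, Hu and Lin [12] constructed weak solutions from small discontinuous data. Lagrangian stability estimates follow the approach of Danchin and Mucha [8] and Constantin [6]. A related estimate based on the Piola identity appears in [2].

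The proof has two main points.

1. The space $\mathcal D$ is a module over $\mathcal A$ (Lemma 4). Hence condition (2) is propagated by the flow, and can also be pulled back to time zero.
2. Two solutions are compared in the Eulerian frame of one of them (Proposition 9). There the difference of the pressures is a gradient and never has to be estimated. This avoids products of $\dot B^{s}_{p,1}$ with $\dot B^{s-1}_{p,1}$, which would require $p\le2d$.

## 2. Function spaces

Constants in $\lesssim$ depend only on $d$ and $p$. Matrices carry the operator norm. We use the following standard facts from [1, Chapter 2].

- Bernstein's inequalities hold. A multiplier that is homogeneous of degree $k$ and smooth away from $0$ acts on $\Delta_jf$ in $L^p$ with norm $O(2^{jk})$.
- $\|e^{t\Delta}\Delta_jf\|_p\lesssim e^{-\kappa4^jt}\|\Delta_jf\|_p$ for some $\kappa>0$.
- $\mathcal A$ and $\dot B^{s-1}_{p,1}$ are Banach spaces, $\mathcal A$ embeds in the space $C_0$ of continuous functions vanishing at infinity, and

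$$
\|fg\|_{\mathcal A}\lesssim\|f\|_\infty\|g\|_{\mathcal A}+\|g\|_\infty\|f\|_{\mathcal A}\lesssim\|f\|_{\mathcal A}\|g\|_{\mathcal A}.\tag{4}
$$

In particular, $\mathbb Q=\nabla\Delta^{-1}\operatorname{div}$ and $\mathbb P=I-\mathbb Q$ are bounded on $\mathcal A$ and $\mathcal V$. Both $L^p$ and $\mathcal A$ embed in $\mathcal V$, and $\nabla:\mathcal A\to\mathcal V$ is bounded.

For $f\in\mathcal V$ put $f^\ell=\sum_{j\le0}\Delta_jf$, $f^h=f-f^\ell$ and $F=\nabla\Delta^{-1}f^h$. Then

$$
f=f^\ell+\operatorname{div}F,\qquad \|f^\ell\|_{\mathcal A}+\|F\|_{\mathcal A}\lesssim\|f\|_{\mathcal V}.\tag{5}
$$

For a vector field $f\in\mathcal V$, let $\pi^h=\Delta^{-1}\operatorname{div}f^h$, and let $\pi^\ell\in C^1$ be the potential of $\mathbb Qf^\ell$ that vanishes at $0$. Then

$$
\mathbb Qf=\nabla(\pi^\ell+\pi^h),\qquad \|\nabla\pi^\ell\|_{\mathcal A}+\|\pi^h\|_{\mathcal A}\lesssim\|f\|_{\mathcal V}.\tag{6}
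$$

Write $\mathcal Sf(t)=\int_0^te^{(t-\tau)\Delta}\mathbb Pf(\tau)\,d\tau$. Summing the heat bound over the blocks and using Minkowski's inequality gives

$$
\|e^{t\Delta}w_0+\mathcal Sf\|_{E_T}\lesssim\|w_0\|_{\mathcal V}+\|f\|_{L^1_T\mathcal V}\qquad(T\le1).\tag{7}
$$

For $T>1$ the same holds with a constant depending on $T$. Note that $\|e^{t\Delta}w_0\|_{Y_T}\to0$ as $T\to0$, uniformly for $w_0$ in compact subsets of $\mathcal V$.

Since $\sum_j2^{js}\min(\alpha,2^{-j}\beta)\lesssim\alpha^{1-s}\beta^s$, Bernstein's inequalities give

$$
\|f\|_{\mathcal A}\lesssim\|f\|_p^{1-s}\|\nabla f\|_p^s,\qquad \|\operatorname{div}F\|_{\mathcal V}\lesssim\|F\|_p^{1-s}\|\operatorname{div}F\|_p^s.\tag{8}
$$

Finite sums of blocks are dense in $\mathcal A$ and $\mathcal V$, and they lie in $W^{1,p}$. So $C_c^\infty$ is dense in both spaces.

**Lemma 4.** *For $a\in\mathcal A$ and $m\in\mathcal D$,*

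$$
\|am\|_{\mathcal D}\lesssim\|a\|_{\mathcal A}\|m\|_{\mathcal D}.
$$

*If $m^n$ is bounded in $L^\infty$, $m^n\to0$ in $L^1_{\rm loc}$ and $\operatorname{div}m^n\to0$ in $\mathcal V$, then $\operatorname{div}(am^n)\to0$ in $\mathcal V$, uniformly for $a$ in compact subsets of $\mathcal A$. Both statements also hold for matrix products $GM$ with $G\in\mathcal A$ and $M\in\mathcal D$.*

*Proof.* Let $m$ be a vector field with $\|m\|_{\mathcal D}=1$. The bound on $\|am\|_\infty$ is clear. By (5), $\operatorname{div}m=f+\operatorname{div}F$ with $\|f\|_{\mathcal A}+\|F\|_{\mathcal A}\lesssim1$. By (4), $\|\operatorname{div}(aF)\|_{\mathcal V}\lesssim\|a\|_{\mathcal A}$.

The remainder $m'=m-F$ satisfies $\|m'\|_\infty\lesssim1$ and $\operatorname{div}m'=f$. For the smooth function $a_k=\Delta_ka$,

$$
\operatorname{div}(a_km')=a_kf+m'\cdot\nabla a_k .
$$

If $k\le0$, this gives

$$
\|\operatorname{div}(a_km')\|_{\mathcal V}\lesssim\|a_kf\|_{\mathcal A}+\|m'\cdot\nabla a_k\|_p\lesssim(2^{ks}+2^k)\|a_k\|_p\lesssim2^{ks}\|a_k\|_p .
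$$

If $k>0$, then $\|a_km'\|_p\lesssim\|a_k\|_p$ and $\|\operatorname{div}(a_km')\|_p\lesssim2^k\|a_k\|_p$, so (8) gives the same bound. The series $\sum a_k$ converges uniformly to $a$, so summing over $k$ proves the first claim.

By this bound and density, it suffices to prove the second claim for a fixed $a\in C_c^\infty$. With the same decomposition, $f^n,F^n\to0$ in $\mathcal A$, and

$$
\operatorname{div}(am^n)=\operatorname{div}(aF^n)+af^n+(m^n-F^n)\cdot\nabla a .
$$

The first two terms tend to $0$ in $\mathcal V$, and the last tends to $0$ in $L^p$.

Finally, each row of $GM$ is a combination of the rows of $M$ with coefficients in $\mathcal A$. ∎

Call $X$ a *deformation* if it is a $C^1$ diffeomorphism of $\mathbb R^d$ with $\det\nabla X=1$ and $\nabla X$ bounded. Then $(\nabla X)^{-1}=\operatorname{adj}\nabla X$ is a polynomial in $\nabla X$, so $X^{-1}$ is also a deformation.

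A distribution $f=f^0+\operatorname{div}F$ with $f^0,F\in L^\infty$ acts on $C^1_c$. By (5), this includes every $f\in\mathcal V$. For such $f$ define

$$
\langle f\circ X,\phi\rangle=\langle f,\phi\circ X^{-1}\rangle .
$$

For functions this is the usual composition. A change of variables gives the Piola identities, for a bounded vector field $m$ and a bounded matrix field $M$:

$$
(\operatorname{div}m)\circ X=\operatorname{div}\big((\nabla X)^{-1}(m\circ X)\big),\qquad (\operatorname{div}M)\circ X=\operatorname{div}\big((M\circ X)(\nabla X)^{-T}\big).\tag{9}
$$

**Lemma 5.** *Let $X$ and $X_n$ be deformations whose gradients are bounded by $L$.*

*(i) The maps $f\mapsto f\circ X^{\pm1}$ are bounded on $\mathcal A$ and on $\mathcal V$, with norm at most $C(L)$.*

*(ii) Let $Z$ be $\mathcal A$, $\mathcal V$, $L^q$ with $1\le q<\infty$, or $L^1_{\rm loc}$. If $X_n\to X$ uniformly and $f_n\to f$ in $Z$, then $f_n\circ X_n^{\pm1}\to f\circ X^{\pm1}$ in $Z$.*

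*Proof.* We have $\|\nabla(X^{-1})\|_\infty\le C(L)$ and $\|X_n^{-1}-X^{-1}\|_\infty\le C(L)\|X_n-X\|_\infty$. So it suffices to treat the exponent $+1$.

(i) Let $f_k=\Delta_kf$. The first inequality in (8) gives

$$
\|f_k\circ X\|_{\mathcal A}\le C(L)2^{ks}\|f_k\|_p .
$$

Also $f_k=\operatorname{div}F_k$, where $F_k=\nabla\Delta^{-1}f_k$ satisfies $\|F_k\|_p\lesssim2^{-k}\|f_k\|_p$. So (9) and the second inequality in (8) give

$$
\|f_k\circ X\|_{\mathcal V}\le C(L)2^{k(s-1)}\|f_k\|_p .
$$

For $f\in\mathcal A$, sum the first bound over all $k$. For $f\in\mathcal V$, use the first bound for $k\le0$ and the second for $k>0$. The corresponding series $\sum f_k$ and $\sum F_k$ converge uniformly, so $f\circ X=\sum f_k\circ X$ in both cases.

(ii) The case $L^1_{\rm loc}$ follows from the case $L^1$ by truncation. In the other cases, uniform boundedness and density reduce the claim to $f_n=f\in C_c^\infty$. Then $f\circ X_n-f\circ X$ tends to $0$ uniformly, has bounded gradient, and is supported in a fixed ball. So it tends to $0$ in every $L^q$, and by (8) in $\mathcal A\subset\mathcal V$. ∎

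**Lemma 6.** *Let $w\in L^2_T\mathcal A$ and $f\in L^1_T\mathcal V$, and let $w_0\in\mathcal V$ be divergence free. Suppose that $\partial_tw-\Delta w=f$, $w(0)=w_0$ holds against divergence-free test fields. Then $\mathbb Pw=e^{t\Delta}w_0+\mathcal Sf$.*

*Proof.* The difference $h$ of the two sides is divergence free and lies in $L^2_T\mathcal A$. Test with the fields $\mathbf e_i\partial_j\phi-\mathbf e_j\partial_i\phi$, where $\mathbf e_i$ are the coordinate vectors. This shows that $\partial_jh_i-\partial_ih_j$ solves the heat equation with zero datum. Extend it by zero to $t<0$ and mollify. Uniqueness of bounded solutions of the heat equation shows that it vanishes. So for almost every $t$ the field $h(t)\in C_0$ is harmonic, and hence zero. ∎

Conversely, $w=e^{t\Delta}w_0+\mathcal Sf$ solves $\partial_tw-\Delta w+\nabla\pi=f$ with $\nabla\pi=\mathbb Qf\in L^1_T\mathcal V$.

## 3. Flows and the induction equation

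In this section $u\in Y_T$ is divergence free and $K=\int_0^T\|\nabla u\|_\infty\,dt$. Since $u\in L^1_TC^1_b$, the flow

$$
X(t,y)=y+\int_0^tu(\tau,X(\tau,y))\,d\tau
$$

consists of deformations, and $\|\nabla X(t)\|_\infty\le e^K$. The maps $X^{\pm1}$ and their spatial gradients are jointly continuous, and $t\mapsto X(t)$ is continuous for the uniform distance. All compositions are taken at fixed time. By Lemma 5, composition with $X^{\pm1}$ preserves $C_TZ$ and $L^r_TZ$ for $Z=\mathcal A,\mathcal V$.

The matrix $\nabla X$ solves $\partial_t\nabla X=((\nabla u)\circ X)\nabla X$, and the coefficient lies in $L^1_T\mathcal A$. Solving this linear equation in the Banach algebra of matrices over $\mathbb R\oplus\mathcal A$ shows that $\nabla X-I\in C_T\mathcal A$. By (4),

$$
\|\nabla X(t)-I\|_{\mathcal A}\le\int_0^t\Big(C(K)\|\nabla u\|_{\mathcal A}+C\|\nabla u\|_\infty\|\nabla X-I\|_{\mathcal A}\Big)d\tau .
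$$

Gronwall's inequality gives

$$
\|\nabla X(t)-I\|_{\mathcal A}\le C(K)\int_0^t\|\nabla u\|_{\mathcal A}\,d\tau.\tag{10}
$$

Suppose that $\|u\|_{Y_T}\le1$. Then $K\lesssim1$, and both $\nabla X-I$ and $(\nabla X)^{-1}-I$ have norm $\lesssim1$ in $C_T\mathcal A$. The chain rule, (4) and Lemma 5 then give

$$
\|w\|_{Y_T}\lesssim\|w\circ X^{\pm1}\|_{Y_T}\lesssim\|w\|_{Y_T}.\tag{11}
$$

**Lemma 7.** *Let $z\in L^2_TL^\infty$, $z_0\in L^\infty+\mathcal V$, and $f=f^0+\operatorname{div}F$ with $f^0,F\in L^1_TL^\infty$. In the weak sense, the problem*

$$
\partial_tz+\operatorname{div}(z\otimes u)=f,\qquad z(0)=z_0,
$$

*is equivalent to $\partial_t(z\circ X)=f\circ X$, $(z\circ X)(0)=z_0$.*

*Proof.* Let $\mathcal T$ be the set of fields $\psi$ with compact support in $[0,T)\times\mathbb R^d$ such that $\psi$ and $\nabla\psi$ are continuous and $\partial_t\psi\in L^2$. By mollification, after even reflection at $t=0$, both weak formulations extend to test fields in $\mathcal T$. The same approximation proves

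$$
\partial_t(\psi\circ X)=(\partial_t\psi+u\cdot\nabla\psi)\circ X\qquad(\psi\in\mathcal T).
$$

For $t<t'$ we have $|X^{\pm1}(t',x)-X^{\pm1}(t,x)|\le C(K)\int_t^{t'}\|u\|_\infty\,d\tau$, and $\|u\|_\infty\in L^2(0,T)$. So the composition of a smooth test field with $X^{\pm1}$ lies in $\mathcal T$.

The first weak formulation reads

$$
\int_0^T\Big(\int z\cdot(\partial_t\psi+u\cdot\nabla\psi)\,dx+\langle f,\psi\rangle\Big)dt+\langle z_0,\psi(0)\rangle=0 .
$$

The substitution $x=X(t,y)$ turns it into the second formulation with test field $\phi=\psi\circ X$. Taking $\phi$ smooth gives one implication, and taking $\psi$ smooth gives the other. ∎

**Lemma 8.** *Let $b_0\in L^\infty$ be divergence free, and put $M=b_0\otimes b_0$. The second equation of (1) has exactly one bounded divergence-free solution with datum $b_0$. It satisfies*

$$
b=\big((\nabla X)b_0\big)\circ X^{-1},\qquad \big(\operatorname{div}(b\otimes b)\big)\circ X=\operatorname{div}\big((\nabla X)M\big).\tag{12}
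$$

*Proof.* If $b$ is bounded and divergence free, then $\operatorname{div}(u\otimes b)=(\nabla u)b$, because $u(t)\in C^1$ for almost every $t$. By Lemma 7, the equation is then equivalent to

$$
\partial_t(b\circ X)=((\nabla u)\circ X)(b\circ X),\qquad (b\circ X)(0)=b_0 .
$$

For almost every $y$ this is a linear ODE, and its only solution is $(\nabla X)b_0$. The field $b$ so defined is bounded. It is divergence free, since $(\operatorname{div}b)\circ X=\operatorname{div}b_0=0$ by (9).

Finally, $(b\otimes b)\circ X=(\nabla X)M(\nabla X)^T$, so (9) gives the second identity. ∎

We always use the representative (12), which defines $b(t)$ for every $t$.

## 4. Navier–Stokes with a force attached to the particles

In this section $T\le1$. Given a divergence-free $u_0\in\mathcal V$ and $g\in L^1_T\mathcal V$, we seek a divergence-free $u\in Y_T$, with flow $X$, such that

$$
u=e^{t\Delta}u_0+\mathcal S\big(g\circ X^{-1}-\operatorname{div}(u\otimes u)\big).\tag{13}
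$$

Call a solution of (13) *small* if $\|u\|_{Y_T}+\|g\|_{L^1_T\mathcal V}\le\varepsilon_1$. The constant $\varepsilon_1=\varepsilon_1(d,p)\in(0,1]$ is fixed in the next proof.

**Proposition 9.** *Let $u_1,u_2$ be small solutions of (13), with data $(u_{0,i},g_i)$ and flows $X_i$. Put $v_i=u_i\circ X_i$. Then*

$$
\|\nabla X_2-\nabla X_1\|_{C_T\mathcal A}\le\|v_2-v_1\|_{Y_T}\lesssim\|u_{0,2}-u_{0,1}\|_{\mathcal V}+\|g_2-g_1\|_{L^1_T\mathcal V}.
$$

*In particular, a small solution is determined by its data.*

*Proof.* The first inequality follows from $\partial_tX_i=v_i$. Put $\delta=\|v_2-v_1\|_{Y_T}$, which is finite by (11).

*Step 1: the relative flow.* Let $\Phi=X_2\circ X_1^{-1}$ and $A=(\nabla\Phi)^{-1}$. Then

$$
\begin{aligned}
\nabla\Phi-I&=\big[(\nabla X_2-\nabla X_1)(\nabla X_1)^{-1}\big]\circ X_1^{-1},\\
A-I&=\big[(\nabla X_1-\nabla X_2)(\nabla X_2)^{-1}\big]\circ X_1^{-1}.
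\end{aligned}
$$

Hence

$$
\|\nabla\Phi-I\|_{C_T\mathcal A}+\|A-I\|_{C_T\mathcal A}\lesssim\delta.\tag{14}
$$

The pressure gradients $\nabla\pi_i=\mathbb Q\big(g_i\circ X_i^{-1}-\operatorname{div}(u_i\otimes u_i)\big)$ have norm $\lesssim\varepsilon_1$ in $L^1_T\mathcal V$. Split $\pi_2=\pi^\ell+\pi^h$ as in (6), and set

$$
z=u_2\circ\Phi,\qquad H=(\nabla u_2)\circ\Phi,\qquad q=\pi^h\circ\Phi,\qquad k=(\nabla\pi^\ell)\circ\Phi .
$$

By Lemma 5,

$$
\|z\|_{L^2_T\mathcal A}+\|H\|_{L^1_T\mathcal A}+\|q\|_{L^1_T\mathcal A}+\|k\|_{L^1_T\mathcal A}\lesssim\varepsilon_1.\tag{15}
$$

Let $w=z-u_1=(v_2-v_1)\circ X_1^{-1}$. By (11), $\|w\|_{Y_T}$ is comparable to $\delta$.

*Step 2: the solenoidal part of $w$.* Note that $z\circ X_1=u_2\circ X_2$. Apply Lemma 7 to the equation of $u_2$ with the flow $X_2$, and then in the reverse direction with the flow $X_1$. Using (9), we obtain $z(0)=u_{0,2}$ and

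$$
\begin{aligned}
\partial_tz+\operatorname{div}(z\otimes u_1)&=\big(\Delta u_2-\nabla\pi_2+g_2\circ X_2^{-1}\big)\circ\Phi\\
&=\operatorname{div}\big((H-qI)A^T\big)-k+g_2\circ X_1^{-1}.
\end{aligned}
$$

Since $\nabla z=H\nabla\Phi$,

$$
(H-qI)A^T=\nabla z-qI+R,\qquad R=H(A^T-\nabla\Phi)-q(A^T-I).
$$

The chain rule also gives $k=\nabla(\pi^\ell\circ\Phi)-(\nabla\Phi-I)^Tk$. Subtracting the equation of $u_1$ yields

$$
\partial_tw-\Delta w+\nabla(\pi_2\circ\Phi-\pi_1)=\operatorname{div}(R-w\otimes u_1)+(\nabla\Phi-I)^Tk+(g_2-g_1)\circ X_1^{-1},
$$

with $w(0)=u_{0,2}-u_{0,1}$.

By (4), (14) and (15), each of $R$, $w\otimes u_1$ and $(\nabla\Phi-I)^Tk$ has norm $\lesssim\varepsilon_1\delta$ in $L^1_T\mathcal A$. Lemmas 5 and 6 and estimate (7) give

$$
\|\mathbb Pw\|_{Y_T}\lesssim\|u_{0,2}-u_{0,1}\|_{\mathcal V}+\|g_2-g_1\|_{L^1_T\mathcal V}+\varepsilon_1\delta .
$$

*Step 3: the gradient part of $w$.* Since $\operatorname{div}u_2=0$, we have $\operatorname{tr}H=0$ and, by (9), $\operatorname{div}(Az)=0$. So $\operatorname{div}w=\operatorname{div}z$ has the two expressions

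$$
\operatorname{div}w=\operatorname{div}\big((I-A)z\big)=\operatorname{tr}\big(H(\nabla\Phi-I)\big).
$$

The first gives $\|\mathbb Qw\|_{L^2_T\mathcal A}\lesssim\|(I-A)z\|_{L^2_T\mathcal A}\lesssim\varepsilon_1\delta$. The second gives $\|\nabla\mathbb Qw\|_{L^1_T\mathcal A}\lesssim\|\operatorname{div}w\|_{L^1_T\mathcal A}\lesssim\varepsilon_1\delta$.

Adding Steps 2 and 3,

$$
\delta\le C\big(\|u_{0,2}-u_{0,1}\|_{\mathcal V}+\|g_2-g_1\|_{L^1_T\mathcal V}\big)+C\varepsilon_1\delta .
$$

Choose $\varepsilon_1$ with $C\varepsilon_1\le1/2$. ∎

**Lemma 10.** *Let $u_n$ be small solutions of (13) whose data $(u_{0,n},g_n)$ converge to $(u_0,g)$ in $\mathcal V\times L^1_T\mathcal V$. Then $u_n$ converges in $E_T$ to a small solution $u$ with data $(u_0,g)$. Moreover $X_n\to X$ uniformly, and $\nabla X_n-\nabla X\to0$ in $C_T\mathcal A$.*

*Proof.* By Proposition 9, $v_n=u_n\circ X_n$ converges in $Y_T$ to some $v$. Put $X(t)=\mathrm{id}+\int_0^tv\,d\tau$. Then $X_n\to X$ uniformly and $\nabla X_n-\nabla X\to0$ in $C_T\mathcal A$. So $X(t)$ is $C^1$ with $\det\nabla X=1$. The inverses $X_n^{-1}$ are uniformly Cauchy, and their limit inverts $X$. Thus each $X(t)$ is a deformation.

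Set $u=v\circ X^{-1}$. We have

$$
u_n=v_n\circ X_n^{-1},\qquad \nabla u_n=(\nabla v_n\operatorname{adj}\nabla X_n)\circ X_n^{-1}.
$$

By Lemma 5 and dominated convergence in time, $u_n\to u$ in $Y_T$ and $g_n\circ X_n^{-1}\to g\circ X^{-1}$ in $L^1_T\mathcal V$. The field $u$ is divergence free and its flow is $X$. By (4) and (7), the right side of (13) converges in $E_T$, which completes the proof. ∎

**Proposition 11.** *There is $\varepsilon_0=\varepsilon_0(d,p)>0$ such that (13) has a small solution whenever $\|e^{t\Delta}u_0\|_{Y_T}\le\varepsilon_0$ and $\|g\|_{L^1_T\mathcal V}\le\varepsilon_0$.*

*Proof.* Let $\Gamma u$ be the right side of (13). Let $B_r$ be the set of divergence-free $u$ with $\|u\|_{Y_T}\le r$, where $r\le\varepsilon_1/2$. By (4), (7) and Lemma 5, for $u,\tilde u\in B_r$ and $t\le T$,

$$
\begin{aligned}
\|\Gamma u\|_{Y_T}&\le C(\varepsilon_0+r^2),\\
\|\Gamma u-\Gamma\tilde u\|_{Y_t}&\le Cr\|u-\tilde u\|_{Y_t}+C\|g\circ X^{-1}-g\circ\tilde X^{-1}\|_{L^1_t\mathcal V}.
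\end{aligned}
$$

Fix $r$ with $Cr\le1/4$, and then $\varepsilon_0\le r$ with $C\varepsilon_0\le r/2$. Then $\Gamma$ maps $B_r$ into itself.

First let $g\in C_c^\infty((0,T)\times\mathbb R^d)$. For $u\in B_r$ we have $|X-\mathrm{id}|\lesssim1$, so the functions $g\circ X^{-1}$ are supported in a fixed ball. By Gronwall's inequality,

$$
\|X^{-1}(\tau)-\tilde X^{-1}(\tau)\|_\infty\lesssim\int_0^\tau\|u-\tilde u\|_\infty\lesssim\|u-\tilde u\|_{Y_\tau}.
$$

Since $g$ is Lipschitz and $L^p\subset\mathcal V$, there is $\Lambda=\Lambda(g)>0$ with

$$
\|\Gamma u-\Gamma\tilde u\|_{Y_t}\le\tfrac14\|u-\tilde u\|_{Y_t}+\Lambda\int_0^t\|u-\tilde u\|_{Y_\tau}\,d\tau .
$$

So $\Gamma$ contracts $B_r$ by the factor $1/2$ in the equivalent norm $\sup_{t\le T}e^{-4\Lambda t}\|\cdot\|_{Y_t}$. Its fixed point is a small solution.

For general $g$, choose $g_n\in C_c^\infty$ with $g_n\to g$ in $L^1_T\mathcal V$ and $\|g_n\|_{L^1_T\mathcal V}\le\varepsilon_0$, and apply Lemma 10. ∎

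## 5. Proof of Theorem 1

Write $M=b_0\otimes b_0$. Condition (2) says that $M\in\mathcal D$.

### Existence: part (a)

By Lemma 4, (10) and Proposition 9, there is $C_*=C_*(d,p)\ge1$ such that, for any $M\in\mathcal D$ and any two small solutions of (13),

$$
\begin{aligned}
\|\operatorname{div}((\nabla X_1)M)\|_{L^1_T\mathcal V}&\le C_*T\|M\|_{\mathcal D},\\
\|\operatorname{div}((\nabla X_2-\nabla X_1)M)\|_{L^1_T\mathcal V}&\le C_*T\|M\|_{\mathcal D}\big(\|u_{0,2}-u_{0,1}\|_{\mathcal V}+\|g_2-g_1\|_{L^1_T\mathcal V}\big).
\end{aligned}\tag{16}
$$

Let $c=\min(\varepsilon_0,1/2)/C_*$ and assume (3), which holds for all small $T$.

For $g$ in the closed ball of radius $\varepsilon_0$ in $L^1_T\mathcal V$, let $X_g$ be the flow of the small solution of (13) with data $(u_0,g)$. By (16), the map

$$
g\mapsto\operatorname{div}\big((\nabla X_g)M\big)
$$

is a contraction of this ball. Let $g$ be its fixed point and $u$ the corresponding small solution, and define $b$ by (12).

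By Lemma 8, $b$ solves the induction equation and $g\circ X^{-1}=\operatorname{div}(b\otimes b)$. So (13) is the first equation of (1), with $\nabla\pi\in L^1_T\mathcal V$. This proves (a) and the sufficiency of (2).

### Regularity and uniqueness: part (b)

Let $(u,b)$ be any solution on $[0,T]$ with admissible data. By Lemma 8, $b$ is given by (12). By Lemma 4,

$$
g:=\operatorname{div}((\nabla X)M)\in C_T\mathcal V .
$$

By Lemma 5, $\operatorname{div}(b\otimes b)=g\circ X^{-1}\in C_T\mathcal V$ and $b\in C_TL^1_{\rm loc}$. By Lemma 6, $u$ satisfies (13). Hence $u\in E_T$ and $\nabla\pi\in L^1_T\mathcal V$.

In particular, $(u(t_0),b(t_0))$ is admissible for every $t_0$. Formulas (12) and (13) show that solutions can be restarted at $t_0$ and concatenated.

Now take two solutions with the same data. On a short interval $[0,\tau]$ both are small solutions of (13), with $g_i=\operatorname{div}((\nabla X_i)M)$. By (16),

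$$
\|g_2-g_1\|_{L^1_\tau\mathcal V}\le C_*\tau\|M\|_{\mathcal D}\|g_2-g_1\|_{L^1_\tau\mathcal V}.
$$

For small $\tau$ this forces $g_1=g_2$. Proposition 9 and (12) then show that the solutions agree on $[0,\tau]$. By continuity in time, the maximal interval of agreement is closed. Restarting at its endpoint shows that it is all of $[0,T]$.

### Necessity of (2)

Let $b_0$ be merely bounded and divergence free, and let $(u,b)$ be a solution with $\nabla\pi\in L^1_T\mathcal V$. Lemmas 7 and 8 do not use (2). They show that $v=u\circ X\in L^2_T\mathcal A$ satisfies

$$
\partial_tv=f+\operatorname{div}((\nabla X)M),\qquad f=(\Delta u-\nabla\pi)\circ X\in L^1_T\mathcal V .
$$

Take $\theta\in C_c^\infty(0,\tau)$ with $\theta\ge0$ and $\int\theta=1$, and put $G=\int\theta(t)\nabla X(t)\,dt$. Testing in time with $\theta$ gives

$$
\operatorname{div}(GM)=-\int\theta'v\,dt-\int\theta f\,dt\in\mathcal V .
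$$

So $GM\in\mathcal D$. By (10), $\|G-I\|_{\mathcal A}\to0$ as $\tau\to0$. For small $\tau$, the Neumann series therefore gives $G^{-1}-I\in\mathcal A$. By Lemma 4, $M=G^{-1}(GM)\in\mathcal D$, which is (2).

### Continuation: part (c)

Suppose that $T^*<\infty$ and that the integral in (c) is finite. Let $K=\int_0^{T^*}\|\nabla u\|_\infty\,dt$. For $\max(0,T^*-1)<t_0<t<T^*$, let $N(t)$ be the $Y$-norm of $u$ over $(t_0,t)$. By (10), (12) and Lemmas 4 and 5,

$$
\|\operatorname{div}(b\otimes b)(\tau)\|_{\mathcal V}\le C(K)\|M\|_{\mathcal D}\big(1+\|u\|_{Y_{t_0}}+N(t)\big)\qquad(\tau\le t).
$$

By (4), $\|u\otimes u\|_{\mathcal A}\lesssim\|u\|_\infty\|u\|_{\mathcal A}$. Hence (7), applied from time $t_0$, gives

$$
\begin{aligned}
N(t)\le{}& C\|u(t_0)\|_{\mathcal V}+C\|u\|_{L^2(t_0,T^*;L^\infty)}N(t)\\
&+C(K)\|M\|_{\mathcal D}(T^*-t_0)\big(1+\|u\|_{Y_{t_0}}+N(t)\big).
\end{aligned}
$$

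Fix $t_0$ so close to $T^*$ that the coefficients of $N(t)$ on the right sum to at most $1/2$. Then $N$ is bounded, so $u\in Y_{T^*}$. By (12), $b$ is bounded. Thus $(u,b)$ is a solution on $[0,T^*]$. By (b) its value at $T^*$ is admissible, and by (a) it extends past $T^*$. This is a contradiction.

### Energy: part (d)

By (12) and Lemma 5, $b\in C_TL^2$. Since $b$ is bounded, $b\otimes b\in L^\infty_TL^2$.

Let $W_\tau$ be the space with norm $\|w\|_{C_\tau L^2}+\|\nabla w\|_{L^2_\tau L^2}$. The energy estimate for the heat equation gives $\|\mathcal S\operatorname{div}F\|_{W_\tau}\lesssim\|F\|_{L^2_\tau L^2}$. Also $\|w\otimes u\|_{L^2_\tau L^2}\lesssim\|w\|_{W_\tau}\|u\|_{L^2_\tau\mathcal A}$. So if $\tau\le1$ and $\|u\|_{L^2_\tau\mathcal A}$ is below a fixed constant, the affine map

$$
w\mapsto e^{t\Delta}u_0+\mathcal S\operatorname{div}(b\otimes b-w\otimes u)
$$

is a contraction both on $Y_\tau$ and on $Y_\tau\cap W_\tau$. Its fixed point in $Y_\tau$ is $u$, so $u\in W_\tau$. Finitely many such intervals cover $[0,T]$.

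It follows that $u\in L^2_TH^1$ and $\partial_tu\in L^2_TH^{-1}$. We may therefore test the equation with $u$:

$$
\tfrac12\tfrac{d}{dt}\|u\|_2^2+\|\nabla u\|_2^2=-\int(b\otimes b):\nabla u\,dx .
$$

On the other hand, (12) gives

$$
\tfrac12\tfrac d{dt}\|b\|_2^2=\tfrac12\tfrac d{dt}\|(\nabla X)b_0\|_2^2=\int(b\otimes b):\nabla u\,dx .
$$

Adding and integrating proves (d). ∎

## 6. Proofs of Theorem 2 and Corollary 3

### Proof of Theorem 2

*Short times.* Suppose first that all the data satisfy (3) with the same $T$. The solutions are then small solutions of (13), with $g^n=\operatorname{div}((\nabla X^n)M^n)$ and $M^n=b_0^n\otimes b_0^n$. Write

$$
g^n-g=\operatorname{div}\big((\nabla X^n-\nabla X)M^n\big)+\rho^n,\qquad \rho^n=\operatorname{div}\big((\nabla X)(M^n-M)\big).\tag{17}
$$

The sequence $M^n-M$ satisfies the hypotheses of the second part of Lemma 4, and the set $\{\nabla X(t)-I:t\le T\}$ is compact in $\mathcal A$. Hence $\rho^n\to0$ in $C_T\mathcal V$. By (16) and $C_*T\|M^n\|_{\mathcal D}\le1/2$,

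$$
\|g^n-g\|_{L^1_T\mathcal V}\le\|u_0^n-u_0\|_{\mathcal V}+2\|\rho^n\|_{L^1_T\mathcal V}\to0 .
$$

Lemma 10 and the uniqueness of small solutions give $u^n\to u$ in $E_T$, $X^n\to X$ uniformly, and $\nabla X^n-\nabla X\to0$ in $C_T\mathcal A$.

By (17) and Lemma 4, $g^n\to g$ in $C_T\mathcal V$. Also $(\nabla X^n)b_0^n\to(\nabla X)b_0$ in $C_TL^1_{\rm loc}$, with a uniform bound in $L^\infty$. This convergence holds in $C_T\mathcal A$ if $b_0^n\to b_0$ in $\mathcal A$.

Now compose with the inverse flows and use (12). Lemma 5(ii), applied along any sequence of times $t_n\to t$, gives the stated convergences uniformly in time.

*General $T<T^*$.* Put $\beta=\sup_n\|b_0^n\|_\infty$ and $K=\int_0^T\|\nabla u\|_\infty\,dt$. The set $u([0,T])$ is compact in $\mathcal V$, and $\operatorname{div}(b\otimes b)\in C_T\mathcal V$. So there is $\tau=T/J\le1$, with $J$ an integer, such that for all $t_0\in[0,T]$,

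$$
\|e^{t\Delta}u(t_0)\|_{Y_\tau}+\tau\Big(e^{2K+2}\beta^2+\|\operatorname{div}(b\otimes b)(t_0)\|_{\mathcal V}\Big)\le c/2 .
$$

Suppose that the conclusion holds on $[0,t_0]$, where $t_0=j\tau<T$. For $j=0$ this is the hypothesis. Then the data at time $t_0$ converge in the sense of the theorem. By (12), $\|b^n(t_0)\|_\infty\le e^{K+1}\beta$ for large $n$. So for large $n$ these data satisfy (3) with time $\tau$, and the short-time case extends the conclusion to $[0,t_0+\tau]$. After $J$ steps the theorem is proved. ∎

### Proof of Corollary 3

Data in $\dot B^{s-1}_{p,1}\times\mathcal A$ are admissible by (4), and convergence in this space implies the hypotheses of Theorem 2. By (12), (4) and Lemma 5, $b\in C_T\mathcal A$. Therefore $\operatorname{div}(b\otimes b-u\otimes u)\in L^1_T\dot B^{s-1}_{p,1}$, and by Theorem 2 this term depends continuously on the data.

The heat semigroup is bounded and strongly continuous on $\dot B^{s-1}_{p,1}$. So (13) gives $u\in C_T\dot B^{s-1}_{p,1}$, with continuous dependence in that space. Continuous dependence of $u$ in $L^1_T\dot B^{s+1}_{p,1}$ and of $b$ in $C_T\mathcal A$ is part of Theorem 2.

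Finally, the interpolation inequality

$$
\|u\|_{\mathcal A}^2\le\|u\|_{\dot B^{s-1}_{p,1}}\|u\|_{\dot B^{s+1}_{p,1}}
$$

shows that every solution in the stated class lies in $Y_T\times L^\infty$. Uniqueness follows from Theorem 1(b). ∎

## References

1. H. Bahouri, J.-Y. Chemin, R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations*, Springer, 2011.
2. Y. Ban, B. Guo, M. Guo, Magnetic norm inflation at the $\ell^1$ Besov endpoint for viscous non-resistive incompressible MHD, arXiv:2609.17192.
3. J.-Y. Chemin, Persistance de structures géométriques dans les fluides incompressibles bidimensionnels, *Ann. Sci. École Norm. Sup.* 26 (1993).
4. J.-Y. Chemin, D. S. McCormick, J. C. Robinson, J. L. Rodrigo, Local existence for the non-resistive MHD equations in Besov spaces, *Adv. Math.* 286 (2016); arXiv:1503.01651.
5. Q. Chen, Y. Nie, W. Ye, Sharp ill-posedness for the non-resistive MHD equations in Sobolev spaces, *J. Funct. Anal.* (2024); arXiv:2404.14825.
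6. P. Constantin, Lagrangian–Eulerian methods for uniqueness in hydrodynamic systems, arXiv:1408.0020.
7. P. Constantin, J. La, Note on Lagrangian–Eulerian methods for uniqueness in hydrodynamic systems, arXiv:1812.00039.
8. R. Danchin, P. B. Mucha, A Lagrangian approach for the incompressible Navier–Stokes equations with variable density, *Comm. Pure Appl. Math.* 65 (2012); arXiv:1107.2763.
9. C. L. Fefferman, D. S. McCormick, J. C. Robinson, J. L. Rodrigo, Higher order commutator estimates and local existence for the non-resistive MHD equations and related models, *J. Funct. Anal.* 267 (2014).
10. C. L. Fefferman, D. S. McCormick, J. C. Robinson, J. L. Rodrigo, Local existence for the non-resistive MHD equations in nearly optimal Sobolev spaces, *Arch. Ration. Mech. Anal.* 223 (2017).
11. T. Hmidi, On the Yudovich solutions for the ideal MHD equations, arXiv:1401.6326.
12. X. Hu, F. Lin, Global solutions of two dimensional incompressible viscoelastic flows with discontinuous initial data, arXiv:1312.6749.
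13. J. Li, W. Tan, Z. Yin, Local existence and uniqueness for the non-resistive MHD equations in homogeneous Besov spaces, *Adv. Math.* 317 (2017); arXiv:1607.08403.
14. Y. Li, Local well-posedness for the non-resistive MHD equations in Sobolev spaces (2020), as cited in [17].
15. F. Lin, L. Xu, P. Zhang, Global small solutions of 2-D incompressible MHD system, *J. Differential Equations* 259 (2015).
16. R. Wan, On the uniqueness for the 2D MHD equations without magnetic diffusion, *Nonlinear Anal. Real World Appl.* 30 (2016).
17. Y. Wang, Magnetic norm inflation below the velocity regularity threshold for viscous non-resistive MHD, arXiv:2611.01124.
18. W. Ye, W. Luo, Z. Yin, The estimate of lifespan and local well-posedness for the non-resistive MHD equations in homogeneous Besov spaces, arXiv:2012.03489.
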